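\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that one-ended unimodular planar graphs are sofic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of Tim\'ar's theorems that a unimodular random planar
graph has a unimodular combinatorial embedding, and that in the one-ended case it
has a unimodular spanning tree and is therefore sofic. The embedding comes from
random signs on triples of edges, and the tree from a random height function. We
use neither Whitney's theorem, nor tree decompositions, nor uniform spanning
forests, and we need no assumption on the expected degree.
\end{abstract}

\section{Introduction and definitions}
\subsection{Results and background}

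Following Tim\'ar \cite{T}, we write \emph{URPG} for a unimodular random graph
that is planar with probability one. Definitions are collected in Subsection
\ref{definitions}. Our aim is a short proof of the main result of \cite{T}.

\begin{theorem}\label{sofic}
A URPG that almost surely has one end is sofic.
\end{theorem}

As in \cite{T}, soficity is deduced from the existence of a spanning tree, and
the tree is built with the help of an embedding.

\begin{theorem}\label{tree}
A URPG that almost surely has one end admits a unimodular spanning tree.
\end{theorem}

\begin{theorem}\label{embedding}
Any URPG admits a planar combinatorial embedding that is unimodular.
\end{theorem}

Theorems \ref{tree} and \ref{embedding} are proved in \cite{T} for graphs of
finite expected degree. That hypothesis plays no role below.

A \emph{combinatorial embedding} $\pi$ of a graph assigns to each vertex a cyclic
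order of the half-edges at that vertex. It is \emph{planar} if the graph can be
drawn in the sphere, without crossings, so that these are the clockwise orders.
We prove Theorem \ref{embedding} in Section \ref{sec_embedding}, and the
following statement in Section \ref{sec_tree}.

\begin{theorem}\label{maps}
If a one-ended unimodular random graph has a unimodular planar combinatorial
embedding, then it has a unimodular spanning tree.
\end{theorem}

Apart from textbook facts, the only result we quote is the standard passage from
trees to soficity, which is also the last step in \cite{T} and has nothing to do
with planarity. See \cite[Section 5]{BLS} and \cite[Section 8]{AHNR} for it in
the present language.

\begin{theorem}[Bowen \cite{B}, Elek \cite{E}, Elek and Lippner \cite{EL}]\label{EL}
If a unimodular random graph of bounded degree has a unimodular spanning tree,
then it is sofic.
\end{theorem}

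The original proof of Theorem \ref{embedding} applies the Tutte decomposition of
infinite graphs \cite{DSS}, embeds the 3-connected pieces by the theorem of
Whitney and Imrich \cite{Im}, and glues the embeddings together. The role of
Theorem \ref{maps} is played there by a theorem of Angel, Hutchcroft, Nachmias
and Ray \cite{AHNR}: the free uniform spanning forest of a simply connected
unimodular map of finite expected degree is connected. A second proof of Theorem
\ref{sofic} follows from the work of Jard\'on-S\'anchez \cite{J}, who combines
tree decompositions and the Whitney--Imrich theorem with the one-ended spanning
forests of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}. More general
theorems are now known, and we do not reprove them. Sol\'e-Pi \cite{S} treats
one-ended graphs with an excluded minor. Ishikura \cite{Is} treats all planar
graphs, using Dunwoody's tracks and a variant of the theorem of \cite{J}. Xiang
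and Zou \cite{XZ} extend this to all graphs with an excluded finite minor.

In our proof an observation about four edges at a vertex (Lemma \ref{four})
replaces both the Tutte decomposition and Whitney's theorem. Two applications of
the mass transport principle (Lemma \ref{height}) replace the theory of one-ended
forests. Several of the ideas are borrowed. Signs on triples of edges, tied
together by theta subgraphs, were used by Archdeacon and \v{S}ir\'a\v{n}
\cite{AS} to characterize finite planar graphs, and the proof of Lemma \ref{test}
is the classical argument with interlacing chords. The treatment of cutvertices,
and the uniform ordering of parallel pieces, come from \cite{T}. Obtaining a
spanning tree as the complement of a one-ended dual forest goes back to
\cite{BLPS} and is central in \cite{AHNR,CGMT}. Producing such a forest by
flowing toward ever sparser sets is an idea of \cite{CGMT}.

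\begin{proof}[Proof of Theorem \ref{tree}]
Apply Theorem \ref{maps} to the embedding given by Theorem \ref{embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sofic}]
Let $T$ be a unimodular spanning tree of $(G,o)$, as in Theorem \ref{tree}.
Remove from $G$ and $T$ all edges at vertices of $G$-degree more than $k$. Then
remove the edges of $G$ that join different components of what is left of $T$.
The component $G_k$ of $o$ is unimodular, has degrees at most $k$, and has a
unimodular spanning tree, so it is sofic by Theorem \ref{EL}. The vertices of a
ball of $G$ around $o$ lie in a finite subtree of $T$, so this ball is also a
ball of $G_k$ for all large $k$. Thus $G_k$ converges to $G$, and weak limits of
sofic laws are sofic.
\end{proof}

\subsection{Unimodularity, soficity}\label{definitions}

Our graphs are connected and locally finite, and may have loops and parallel
edges. A graph is \emph{one-ended} if deleting any finite set of vertices leaves
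exactly one infinite component. A random rooted graph $(G,o)$ is \emph{sofic} if
there are finite graphs, rooted uniformly at random, whose balls of each fixed
radius around the root converge in law to those of $(G,o)$. A random rooted
graph, possibly with marks, is \emph{unimodular} if it satisfies the \emph{mass
transport principle}
\[
{\bf E}\sum_{x\in V(G)} m(G,o,x)={\bf E}\sum_{x\in V(G)} m(G,x,o)
\]
for all nonnegative Borel functions $m$ of the isomorphism class of a doubly
rooted graph. We read $m(G,x,y)$ as the mass that $x$ sends to $y$. A random
subgraph, embedding or function on $G$ is called unimodular if $G$ marked with it
is unimodular.

We use three basic facts freely; see \cite{AL}. A property that almost surely
holds at the root almost surely holds at every vertex. Conditioning on an event
that does not depend on the root preserves unimodularity. So does adding random
marks by a Borel rule whose law ignores the root and commutes with isomorphisms.
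All random choices below are independent.

\section{Unimodular embeddings from signs on triples of edges}\label{sec_embedding}

Subdividing every edge twice makes a graph simple and does not change its
combinatorial embeddings. So in this section graphs are simple.

\subsection{Two tools: a planarity test, four edges at a vertex}

A \emph{claw} at $v$ is an ordered triple of distinct edges at $v$. A
combinatorial embedding $\pi$ gives a claw $t$ the sign $\pi(t)=1$ if its edges
occur in this cyclic order, and $\pi(t)=-1$ otherwise. These signs determine
$\pi$. A \emph{theta} is a union of three internally disjoint paths between two
vertices. Claws $(e_1,e_2,e_3)$ and $(f_1,f_2,f_3)$ are \emph{linked} if there is
a theta whose $i$th path begins with $e_i$ and ends with $f_i$, for $i=1,2,3$. A
\emph{figure eight} is a union of two cycles that share exactly one vertex, its
\emph{center}.

\begin{lemma}\label{test}
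A combinatorial embedding $\pi$ of $G$ is planar if and only if
\begin{itemize}
\item[(a)] $\pi(t)=-\pi(t')$ whenever $t$ and $t'$ are linked, and
\item[(b)] at the center of each figure eight, the edges of the two cycles do not
alternate.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions say exactly that $\pi$ is planar on every theta and on every
figure eight, so they are necessary. Assume them, and suppose first that $G$ is
finite. Draw a spanning tree $T$ in a disk, together with two stubs for each
remaining edge, so that $\pi$ is respected and the stubs end on the boundary
circle. If no two edges have alternating stubs, we can finish the drawing outside
the disk.

Suppose that the stubs of $e$ and $f$ alternate. Then the path of $T$ between the
ends of $e$ meets the path of $T$ between the ends of $f$. As $T$ is a tree, they
meet in a path or a single vertex. So the two paths together with $e$ and $f$
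form a theta or a figure eight $H$. The order of the four stubs around the tree
$T\cap H$ is determined by the restriction of $\pi$ to $H$, which is planar. But
in a drawing of $H$ the edges $e$ and $f$ run disjointly outside a disk
neighborhood of $T\cap H$, so their stubs do not alternate. This is a
contradiction.

If $G$ is infinite, exhaust it by finite connected subgraphs. A drawing of such a
subgraph is determined by its cyclic orders, up to an orientation-preserving
homeomorphism of the sphere \cite[Chapter 3]{MT}. Hence each drawing extends to
the next subgraph, and we take the union. (By extending ribbon neighborhoods
along with the subgraphs, one can also keep the drawing from accumulating at any
of its own points.)
\end{proof}

For distinct vertices $u,v$, the \emph{bridges} of $\{u,v\}$ are the components
of the topological space obtained from $G$ by removing the two points $u$ and
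$v$. There are finitely many, and the interior of each edge lies in one of them.
We say that some edges at $v$ are \emph{split} by $u$ if they lie in pairwise
different bridges of $\{u,v\}$.

\begin{lemma}\label{four}
Let $v$ be a vertex of a 2-connected graph $G$.
\begin{itemize}
\item[(i)] A claw $t$ at $v$ is split by at most one vertex. If it is split by
$u$, then every claw linked to $t$ is at $u$, and lies in the same three bridges
of $\{u,v\}$ in the same order.
\item[(ii)] Any four edges at $v$ are either split by some vertex, or belong to a
figure eight with center $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $k\in\{3,4\}$ edges at $v$, take a minimal subtree of $G-v$ that contains
their other ends. Attach the $k$ edges to it, regarding $v$ as $k$ separate
vertices. The result is a tree $Y$ with exactly $k$ leaves.

(i) For $k=3$, the tree $Y$ is a theta in $G$, so $t$ is linked to some claw.
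Suppose that $u$ splits $t$, and consider any theta that links $t$ to a claw at a
vertex $w$. If $w\neq u$, then two of its paths avoid $u$ and meet at $w$, so two
edges of $t$ lie in the same bridge. Hence $w=u$. This shows that $u$ is unique,
and that each of the three paths stays in a single bridge.

(ii) If $Y$ has two branch vertices, deleting the path between them leaves a
figure eight. Otherwise $Y$ consists of internally disjoint paths
$P_1,\dots,P_4$ from $v$ to a vertex $u$. If $u$ does not split the four edges,
take a shortest path $Q$ in $G-\{u,v\}$ that joins two different $P_i$, say $P_1$
and $P_2$. Together with initial segments of $P_1$ and $P_2$ it forms a cycle,
which meets the cycle $P_3\cup P_4$ only in $v$.
\end{proof}

\subsection{The random embedding}

\begin{proof}[Proof of Theorem \ref{embedding}]
It is enough to assign to each planar graph $G$ the law of a random planar
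combinatorial embedding, by a Borel rule that commutes with isomorphisms.

Suppose first that $G$ is 2-connected, and fix a planar combinatorial embedding
$\sigma$. Call a claw \emph{loose} if some vertex splits it, and \emph{rigid}
otherwise. By Lemma \ref{four}(i), linked claws are of the same kind. We give
each claw $t$ a random sign $\tau(t)$ as follows.
\begin{itemize}
\item For every pair $\{u,v\}$, choose a uniform cyclic order of its bridges. Use
it at one of the two vertices and use its reverse at the other; the law does not
depend on which is which. If a claw $t$ at $v$ is split by $u$, let $\tau(t)$ be
the sign of its three bridges in the order used at $v$.
\item Divide the rigid claws into the classes of the equivalence relation
generated by linking and by reordering the edges of a claw. Choose a uniform sign
$\varepsilon_K$ for each class $K$, and let $\tau(t)=\varepsilon_K\sigma(t)$ for
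$t\in K$.
\end{itemize}
By Lemma \ref{test}(a), the signs of $\sigma$ on a class are determined by any
one of them, through rules that depend only on $G$. So the law of $\tau$ does not
depend on $\sigma$. It is Borel in $G$, because splitting and linking are defined
by the existence or nonexistence of finite subgraphs. Clearly $\tau$ changes sign
when two edges of a claw are exchanged. It also satisfies (a): for rigid claws
because $\sigma$ does, and for loose claws by Lemma \ref{four}(i).

We claim that on any four edges $1,2,3,4$ at a vertex $v$, the signs $\tau$ are
those of a cyclic order. This is clear if some vertex splits the four edges. By
Lemma \ref{four}(ii), it remains to consider a figure eight with center $v$ and
cycles $A\ni1,2$ and $B\ni3,4$. Take a shortest path $Q$ in $G-v$ from $A-v$ to
$B-v$, and let $a\in A$ be its first vertex. There are two arcs of $A$ from $v$
to $a$, and a third path follows $B$ and then $Q$. The third path may begin with
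either $3$ or $4$. Thus $(1,2,3)$ and $(1,2,4)$ are linked to the same claw at
$a$. By (a), and by symmetry between $A$ and $B$,
\[
\tau(1,2,3)=\tau(1,2,4),\qquad \tau(3,4,1)=\tau(3,4,2).
\]
These two values determine $\tau$ on the four edges. The possibilities $(+,+)$,
$(-,+)$, $(+,-)$, $(-,-)$ are the cyclic orders $(1234)$, $(2134)$, $(1243)$,
$(2143)$. This proves the claim. In none of these orders do the edges of $A$ and
$B$ alternate, so we have also proved (b).

Now fix an edge $e_0$ at $v$, and write $e<f$ if $\tau(e_0,e,f)=1$. The claim,
applied to $e_0,e,f,g$, shows that $e<f<g$ implies $e<g$ and $\tau(e,f,g)=1$. So
$\tau$ comes from a cyclic order of all the edges at $v$. It is therefore a
combinatorial embedding, and it is planar by Lemma \ref{test}.

For general $G$, embed the 2-connected blocks independently in this way; the
other blocks are single edges. At each vertex, cut the cyclic order of each block
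at a uniform place, and concatenate the resulting lists in a uniform order. Every
theta and every cycle lies in a single block, and the edges of two different
blocks never alternate at a vertex. So (a) and (b) still hold.
\end{proof}

\section{Unimodular spanning trees in the one-ended case}\label{sec_tree}

In proving Theorem \ref{maps} we may again assume that $G$ is simple: delete the
loops, and keep one uniformly chosen edge from each parallel class.

\subsection{Two tools: faces inside a cycle, a height function}

A combinatorial embedding permutes the oriented edges: on arriving at a vertex,
leave it by the next edge in the cyclic order. The orbits are the \emph{faces};
each is a closed walk or a bi-infinite walk. The two \emph{sides} of an edge are
the faces that contain its two orientations, and they may coincide. For a finite
graph drawn in the sphere, the faces are the boundary walks of the complementary
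regions. The next lemma is our only use of planarity and one-endedness in this
section.

\begin{lemma}\label{inside}
Let $C$ be a cycle in a one-ended graph $G$ with a planar combinatorial
embedding. There is a finite nonempty set $S$ of finite faces such that every
edge with exactly one side in $S$ belongs to $C$.
\end{lemma}

\begin{proof}
The graph $G-V(C)$ has finitely many components, and exactly one of them, $K$, is
infinite. Choose a finite connected set $K'\subset K$ that contains all neighbors
of $C$ in $K$. Draw the finite connected graph $H$ induced by $K'$ and the
vertices outside $K$. The set $K'$ lies in one of the two open disks bounded by
$C$. Let $S$ be the set of faces of $H$ in the other disk. These faces visit only
vertices outside $K$, where $H$ and $G$ have the same edges and cyclic orders. So
they are faces of $G$, and $S$ has the required property.
\end{proof}

\begin{lemma}\label{height}
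Suppose that a unimodular random graph $G$ has a unimodular spanning forest
consisting of infinitely many infinite trees. Then there is a unimodular function
$h:V(G)\to\mathbb N$ such that, almost surely, from every vertex $x$ there is a
path on which $h\geq h(x)$ and at whose last vertex $h>h(x)$.
\end{lemma}

\begin{proof}
Give each tree a geometric random \emph{level}, and let $\ell(x)$ be the level of
the tree of $x$. The levels are almost surely unbounded. For each vertex $x$,
choose $\gamma_x$ uniformly among the shortest paths in $G$ from $x$ to the set
$\{\ell>\ell(x)\}$. \emph{Keep} $\gamma_x$ with probability $1/|\gamma_x|$, where
$|\gamma_x|$ is its number of vertices.

\emph{Every vertex lies on finitely many kept paths.} Indeed, if $\gamma_x$ is
kept, let $x$ send unit mass to each of its vertices. The expected mass sent by
the root is $1$. Hence so is the expected number of kept paths through the root.

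\emph{A kept path starts from every tree.} Indeed, consider the vertices of a
tree at which $|\gamma_x|$ takes its least value on that tree. If there are
finitely many, let every vertex of the tree divide unit mass equally among them.
They then receive infinite mass, so this has probability zero. Thus infinitely
many paths starting from the tree are kept independently with the same positive
probability.

Let $h(x)$ be the maximum of $\ell(y)$ over $y=x$ and over all $y$ such that
$\gamma_y$ is kept and contains $x$. Take $y$ attaining this maximum. From $x$,
go back along $\gamma_y$ to $y$ if $y\ne x$. Then go within the tree of $y$ to
the start of a kept path, and follow that path to its end. All along we have
$h\geq\ell(y)=h(x)$, and at the end $h\geq\ell>\ell(y)$.
\end{proof}

\subsection{The spanning tree}

\begin{proof}[Proof of Theorem \ref{maps}]
Give the edges uniform labels in $[0,1]$, and delete each edge that has the
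largest label on some cycle. What remains is a unimodular spanning forest, the
free minimal spanning forest \cite{LPS}. Its trees are infinite, because the
smallest edge leaving a finite set of vertices is never deleted.

If there are finitely many trees, choose one of them uniformly. Join each vertex
outside it to a uniformly chosen neighbor that is closer to it. The chosen tree
and these edges form a unimodular spanning tree.

So we may condition on there being infinitely many trees, and take $h$ from Lemma
\ref{height}. For a finite face $f$, let $h(f)$ be the maximum of $h$ on its
vertices. For an infinite face let $h(f)=\infty$. We will choose for each finite
face $f$ an edge $e(f)$, whose sides are $f$ and a different face $p(f)$, so that
\begin{equation}\label{past}
\text{there is no infinite sequence $f_0,f_1,\dots$ of finite faces with
$p(f_{i+1})=f_i$ for all $i$.}
\end{equation}
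Repetitions are allowed in \eqref{past}, so in particular $p$ will have no
cycles. The tree will consist of the edges that are not chosen.

\medskip\noindent\emph{Choosing the edges.}
An \emph{ascent} from a finite face $f$ is a sequence of faces
$f=g_0,\dots,g_k$, in which consecutive faces are the two sides of an edge and
$h(g_0)=\dots=h(g_{k-1})<h(g_k)$. To see that one exists, take a vertex $x$ of
$f$ with $h(x)=h(f)$, and the path from $x$ given by Lemma \ref{height}. Move
from face to face along this path, turning around each of its vertices in
succession, and stop at the first face that is higher than $f$.

Let $d(f)$ be the least length $k$ of an ascent from $f$. Choose $e(f)$ uniformly
among the edges that can be crossed first in a shortest ascent, and let $p(f)$ be
its other side. If $h(p(f))=h(f)$, call $f$ a \emph{child} of $p(f)$; in this
case $d(f)=d(p(f))+1$.

Call a face \emph{heavy} if it has infinitely many descendants under the child
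relation. A face has finitely many children, so a heavy face has a heavy child.
We now make one correction, simultaneously at all heavy faces $f$, leaving the
child relation as it was defined above. Choose a heavy child $g$ of $f$
uniformly, and replace $p(f)$ by $g$ and $e(f)$ by the original edge $e(g)$.

Suppose that, after this correction, $f_0,f_1,\dots$ violates \eqref{past}. The
numbers $h(f_i)$ are nonincreasing, so after discarding some initial terms we may
assume that they are equal. Now $p$ maps heavy faces to heavy faces. Hence if
some $f_i$ is not heavy, then no later term is heavy, and each later term is a
child of the preceding one. These descendants of $f_i$ are distinct because $d$
increases, so $f_i$ is heavy after all. Therefore all the $f_i$ are heavy, and
each $f_i$ is a child of $f_{i+1}$. But then the positive integers $d(f_i)$
decrease forever. This proves \eqref{past}.

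\medskip\noindent\emph{The remaining edges form a spanning tree.}
Let $T$ be obtained from $G$ by deleting $e(f)$ for every finite face $f$. It is
unimodular by construction.

Given a cycle $C$, take $S$ from Lemma \ref{inside}. Since $S$ is finite and $p$
has no cycles, some $f\in S$ has $p(f)\notin S$. Then the deleted edge $e(f)$
lies on $C$. So $T$ is acyclic.

Call a finite face $f$ \emph{bad} if the ends of $e(f)$ are not connected in $T$.
The closed walk $f$ uses $e(f)$ exactly once, and the rest of the walk joins the
ends of $e(f)$. So if $f$ is bad, the walk contains another edge whose ends are
not connected in $T$. This edge is $e(g)$ for a bad face $g\neq f$. Its sides are
$g$ and $p(g)$, and one of them is $f$, so $p(g)=f$. Repeating this step produces
a sequence forbidden by \eqref{past}. Hence no face is bad, and $T$ is connected.
\end{proof}

\end{document}
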